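\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dibar{\overline\partial}
\newcommand\dist{\operatorname{dist}}
\newcommand\I{\mathfrak{i}}

\begin{document}

\title[Mergelyan's theorem for Legendrian curves]{Mergelyan's theorem for holomorphic Legendrian curves on compact sets with finitely many holes}
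\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mergelyan's theorem in its classical form for Legendrian curves in any complex contact manifold $X$. If $K$ is a compact set with finitely many holes in a Riemann surface, then every continuous map $K\to X$ that is holomorphic and Legendrian in the interior of $K$ is a uniform limit of holomorphic Legendrian embeddings of neighbourhoods of $K$. No regularity of $K$ is needed, and the result extends to all bracket generating holomorphic distributions. On admissible sets we also obtain $\Cscr^r$ approximation of horizontal maps of class $\Cscr^r$, for every $r\ge1$ and every holomorphic distribution. This removes the loss of two derivatives and the immersion hypothesis from a theorem of Forstneri\v c.
\end{abstract}

\keywords{complex contact manifold, Legendrian curve, holomorphic distribution, Mergelyan theorem}
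\subjclass[2020]{Primary 32E30, 53D35. Secondary 30E10, 58A30}
\maketitle

\section{Introduction}

Let $X$ be a complex manifold and $\xi\subset TX$ a holomorphic vector subbundle. We call $\xi$ \emph{bracket generating} if its local holomorphic sections and their iterated Lie brackets span $TX$ at every point. The principal example is a \emph{complex contact structure}, a hyperplane bundle on a manifold of dimension $2n+1\ge3$ which in suitable local coordinates is the kernel of $dz+\sum_{j=1}^n x_jdy_j$. A $\Cscr^1$ map into $X$ is \emph{horizontal} if its differential takes values in $\xi$. Horizontal curves of a contact structure are called \emph{Legendrian}.

Let $K\subsetneq M$ be a compact set in a connected Riemann surface. A \emph{hole} of $K$ is a relatively compact component of $M\setminus K$. We write $\Ascr^r(K,X)$ for the space of $\Cscr^r$ maps $K\to X$ that are holomorphic in the interior $\mathring K$, and $\Ascr=\Ascr^0$. Mergelyan's theorem, extended to Riemann surfaces by Bishop, says that if $K$ has finitely many holes, then every function in $\Ascr(K)$ is a uniform limit of functions holomorphic near $K$; see \cite{Bishop,FFW}. Its known analogues for Legendrian curves concern a much smaller class of sets.

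\begin{definition}
A compact set $S\subsetneq M$ is \emph{admissible} if it consists of finitely many disjoint compact domains with piecewise smooth boundaries and finitely many disjoint smooth arcs and closed curves, which meet the domains only at endpoints and do so transversely. Derivatives, the $\Cscr^r(S)$ topology and horizontality are understood along $S$.
\end{definition}

Forstneri\v c \cite[Theorem 1.2]{F22} proved that a Legendrian \emph{immersion} of class $\Ascr^{r+2}$, $r\ge2$, from an admissible set to a complex contact manifold is a $\Cscr^r$ limit of holomorphic Legendrian embeddings. Our main result has the same hypotheses on the set and on the regularity of the map as the theorem for functions.

\begin{theorem}\label{th:main}
Let $\xi\subset TX$ be bracket generating, for instance a contact structure, and let $K\subsetneq M$ be a compact set with finitely many holes. Every $f\in\Ascr(K,X)$ that is horizontal on $\mathring K$ is a uniform limit on $K$ of holomorphic horizontal maps $\tilde f:U\to X$ from open neighbourhoods of $K$.

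Given a finite set $A\subset K$ and an integer $m\ge0$, we can make $\tilde f$ agree with $f$ on $A$ and have the same $m$-jet as $f$ on $A\cap\mathring K$. The map $\tilde f$ can also be chosen an embedding if $\dim X\ge3$, $f|_A$ is injective and, in case $m\ge1$, $df\ne0$ on $A\cap\mathring K$.
\end{theorem}

Nothing is asked of $f$ on the boundary $bK$ except continuity. The theorem fails for foliations, as one sees from an arc transverse to the leaves. For smooth approximation no condition on $\xi$ is needed.

\begin{theorem}\label{th:smooth}
Let $\xi\subset TX$ be any holomorphic subbundle, $S\subset M$ an admissible set, and $r\ge1$. Every horizontal map $f\in\Ascr^r(S,X)$ is a limit in $\Cscr^r(S,X)$ of holomorphic horizontal maps from open neighbourhoods of $S$. Interpolation is possible as in Theorem \ref{th:main}. If $\xi$ is bracket generating, the statement about embeddings holds as well.
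\end{theorem}

For the standard contact structure on $\C^{2n+1}$, Theorem \ref{th:smooth} is due to Alarc\'on, Forstneri\v c and L\'opez \cite{AFL}, and with jet interpolation to Svetina \cite{Svetina}. In general contact manifolds, approximation of holomorphic Legendrian immersions by embeddings was proved in \cite{AF}. Forstneri\v c removed branch points of Legendrian curves in projective spaces and asked about other contact manifolds \cite[Theorem 5.1 and Problem 5.2]{FH4}; Theorem \ref{th:smooth} removes them in every contact manifold. As far as we know, Theorem \ref{th:main} is new even for $\C^3$ and compact sets in $\C$ with connected complement.

Let us outline the proofs. A horizontal curve solves an equation $dg=V(g)u$, where $u$ is a vector-valued $1$-form called the control. We approximate the control and then correct the periods by a degree argument. The use of periods and degree follows \cite{F22}, but we need no normal form and never perturb the equation, so no derivatives are lost. The period map may fail to be a submersion. However, the commutators from the proof of Chow's theorem give a family of controls on which it has an isolated zero (Lemma \ref{lem:spray}), and over $\C$ this suffices. Real distributions, by contrast, can have rigid curves \cite{BH}. This proves Theorem \ref{th:smooth}.

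On a general compact set one cannot estimate solutions by integration, since paths in its neighbourhoods can be arbitrarily long. We first find a horizontal map $f_0$ near $bK$ that approximates $f$ there. We then graft many copies of $f_0$ to $f$ along the ideal boundary of $\mathring K$, obtaining a horizontal curve $g$ on a new Riemann surface $\Sigma$. Finally, we map a neighbourhood of $K$ holomorphically to $\Sigma$ and compose with $g$. The grafting is done by classical plumbing \cite[Chapter III]{Fay}, and the last step uses Jones's solution of the $\dibar$-equation \cite{Jones}. The idea of grafting many small pieces to prove an approximation theorem appears, for pseudoholomorphic curves, in Gournay's work \cite{Gournay}.

Theorem \ref{th:main} can be followed by any result that starts from a Legendrian embedding of a neighbourhood of $K$. The Runge theorem \cite[Theorem 1.1]{AFL} and the Calabi--Yau theorem \cite[Theorem 1.3]{AF} give, respectively, the next two corollaries. The second one was obtained in \cite{F22} for immersions of class $\Ascr^4$.

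\begin{corollary}
Let $K$ be a compact set without holes in an open Riemann surface $M$. Every map in $\Ascr(K,\C^{2n+1})$ that is Legendrian on $\mathring K$ for the standard structure is a uniform limit of proper holomorphic Legendrian embeddings $M\hookrightarrow\C^{2n+1}$.
\end{corollary}

\begin{corollary}
Let $R$ be a compact bordered Riemann surface and $X$ a complex contact manifold. Every map in $\Ascr(R,X)$ that is Legendrian on $\mathring R$ is a uniform limit of topological embeddings $R\hookrightarrow X$ which restrict to complete holomorphic Legendrian embeddings of $\mathring R$.
\end{corollary}

Some condition on $K$ is necessary already for functions. We do not settle the following question, although Lemma \ref{lem:boundary} gives the approximation when $\mathring K=\varnothing$.

\begin{problem}
Does Theorem \ref{th:main} hold on every compact set, possibly with infinitely many holes, on which Mergelyan's theorem holds for functions?
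\end{problem}

\section{Preliminaries}

After removing a point we may assume that $M$ is open. Fix a holomorphic immersion $z:M\to\C$ \cite{GN}. Distances in $M$ refer to $|dz|$, and small discs $\Delta(p,r)\subset M$ are identified with Euclidean discs. On an open Riemann surface, a Cauchy kernel gives a linear solution operator for $\dibar$ which is bounded in the sup norm on compact sets, for data supported in a fixed compact set. We call it a \emph{Cauchy operator}.

\subsection{Controls}\label{ss:controls}
Poletsky's theorem \cite[Theorem 3.1]{Poletsky} says that the graph of $f\in\Ascr(K,X)$ has a Stein neighbourhood $Y\subset M\times X$, provided that $f$ is locally on $K$ a uniform limit of holomorphic maps (see also \cite[Sect.\ 2]{F19}). If $K$ has finitely many holes, this hypothesis follows from Mergelyan's theorem, because $K$ meets every small closed disc in a set with connected complement.

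The subbundle $TM\oplus\xi\subset TY$ is bracket generating if $\xi$ is. The graph of a horizontal map is horizontal for it, and its horizontal curves project to horizontal curves in $X$. Hence, for approximation and interpolation, \emph{we may assume that $X$ is a closed complex submanifold of a Euclidean space}.

By Cartan's theorems there are then holomorphic vector fields $V_1,\dots,V_d$ spanning $\xi$, and a $\C^d$-valued holomorphic $1$-form $\theta$ on $X$, such that $v=\sum\theta_j(v)V_j$ for all $v\in\xi$. Extend the $V_j$ holomorphically to the ambient space and write $V(x)c=\sum c_jV_j(x)$. A \emph{control} is a $\C^d$-valued $(1,0)$-form $u$. Solutions of
\begin{equation}\label{eq:ODE}
 dg=V(g)u
\end{equation}
that start in $X$ stay in $X$ and are horizontal. A horizontal map $f$ solves \eqref{eq:ODE} with $u=f^*\theta$.

If $g_0,g_1$ solve \eqref{eq:ODE} along a path with controls $u_0,u_1$, Gr\"onwall's inequality gives
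\begin{equation}\label{eq:Gronwall}
 |g_1-g_0|(s)\le e^{C\ell(0,s)}|g_1-g_0|(0)+C\int_0^s e^{C\ell(s',s)}|u_1-u_0|(s'),
 \quad \ell(s',s)=\int_{s'}^s|u_0|.
\end{equation}
The solution $g_1$ exists, and the estimate holds, as long as the right side is at most $1$. The constant $C$ depends only on a compact set containing the values of $g_0$.

\subsection{The period map}\label{ss:period}
Let $S$ be admissible, let $f\in\Ascr^1(S,X)$ be horizontal, and put $u_0=f^*\theta$ and $n=\dim X$. Choose a finite graph $\Gamma\subset S$ with $l$ piecewise smooth edges which is a deformation retract of $S$. Loops are allowed, and the vertices may include any given finite set. For each vertex $b$ fix a chart $\psi_b$ on $X$ centred at $f(b)$.

Given an edge $\gamma$ from $a$ to $b$, solve \eqref{eq:ODE} along $\gamma$ with initial value $f(a)$, and let $P_\gamma(u)\in\C^n$ be the final value, read in the chart $\psi_b$. The \emph{period map} $P=(P_\gamma)$, with values in $\C^{nl}$, is holomorphic near $u_0$, and $P(u_0)=0$. It has the following property.

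\smallskip
(P) \emph{If a control $u$ of class $\Ascr(S)$ is close to $u_0$ and $P(u)=0$, then \eqref{eq:ODE} has a solution $g$ on $S$ which equals $f$ at the vertices and satisfies $|g-f|\le C\sup_S|u-u_0|$. If $u$ is holomorphic near $S$, then so is $g$.}
\smallskip

Indeed, every point of $S$ is reached from a vertex by a path of bounded length, and loops of bounded length deform into $\Gamma$ through loops of bounded length. Solutions exist along all these paths by \eqref{eq:Gronwall}, and their final values do not change under the deformations.

\begin{lemma}\label{lem:spray}
Assume that $\xi$ is bracket generating. Let $M'\supset S$ be an open Riemann surface in which $\Gamma$ has no holes, for instance a regular neighbourhood of $S$. There are holomorphic controls $v_s$ on $M'$, polynomial in $s\in\C^{nl}$ and with $v_0=0$, such that $0$ is an isolated zero of $s\mapsto P(u_0+v_s)$. They can be chosen to vanish to a given order on a given finite set.
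\end{lemma}

\begin{proof}
On an edge $\gamma$ choose a smooth point $p$ outside the given finite set, and put $x=f(p)$. Take iterated brackets $Y_1,\dots,Y_n$ of the $V_j$, of lengths $k_1,\dots,k_n$, which form a basis of $T_xX$. The corresponding commutators of the flows $\exp(\pm tV_j)$ have the local form $y\mapsto y+t^{k_i}Y_i(y)+O(t^{k_i+1})$; see \cite[Chapter 2]{Montgomery}. Let $\kappa$ be a common multiple of the $k_i$. Put $t=s_i^{\kappa/k_i}$ in the $i$-th commutator and apply all $n$ of them to $x$ in succession. The result is
\[
 \Psi(s)=x+\sum_{i=1}^n s_i^\kappa\,Y_i(x)+O(|s|^{\kappa+1}),\qquad s\in\C^n.
\]
Hence $\Psi(s)\neq x$ on a small sphere $|s|=\rho$.

The point $\Psi(s)$ is the final value of the solution of \eqref{eq:ODE} that starts at $x$ and has a suitable control $v_s$. This control is a sum of bump forms with disjoint supports and coefficients $\pm s_i^{\kappa/k_i}$. Place the bumps in a subarc of $\gamma$ shrinking to $p$. The integral of $|u_0|$ over this subarc tends to zero. By \eqref{eq:Gronwall}, $P_\gamma(u_0+v_s)$ converges uniformly on $|s|\le\rho$ to the image of $\Psi(s)$ under a local biholomorphism taking $x$ to $0$. So $P_\gamma(u_0+v_s)\ne0$ for $|s|=\rho$ once the subarc is short.

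Do this on each edge with independent parameters. Then $P(u_0+v_s)$ has no zeros on the boundary of a product of balls. This persists when the finitely many bumps are approximated on $\Gamma$ by holomorphic forms on $M'$ with the prescribed zeros, which is possible by the Mergelyan--Bishop theorem. The zero set is then a compact analytic subset of the open product of balls, so it is finite.
\end{proof}

\subsection{Topological degree}

\begin{lemma}\label{lem:degree}
For finitely many $j$, let $P_j:\B_j\to\C^{n_j}$ be holomorphic on a closed ball $\B_j\subset\C^{n_j}$ centred at $0$, with $P_j^{-1}(0)=\{0\}$. Then $|P_j(s_j)|\ge c|s_j|^\kappa$ for some $c,\kappa>0$. A continuous map $(\widetilde P_j)$ on $\prod\B_j$ has a zero provided that, for each $j$,
\[
 |\widetilde P_j(s)-P_j(s_j)|<|P_j(s_j)|\quad\text{whenever } s_j\in b\B_j .
\]
\end{lemma}

\begin{proof}
The first claim follows from the Nullstellensatz. The holomorphic map $(P_j)$ has positive degree at its isolated zero, and the linear homotopy to $(\widetilde P_j)$ has no zeros on the boundary.
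\end{proof}

\subsection{Bounded solutions of the $\dibar$-equation}
The next lemma is essentially due to Jones \cite{Jones}. We recall his formula because we need the bound inside the disc.

\begin{lemma}\label{lem:Jones}
Let $a$ be a measurable function on the unit disc $\D$ with $(1-|w|)|a(w)|\le1$ and $\int_{\D\cap\Delta(\zeta,r)}|a|\,dA\le r$ for all $|\zeta|=1$, $r>0$. Then $\partial e/\partial\bar w=a$ has a continuous solution on $\D$ bounded by an absolute constant.
\end{lemma}

\begin{proof}
Take
\begin{align*}
 e(w)&=\frac1\pi\int_\D\frac{(1-|\zeta|^2)\,J(w,\zeta)}{(1-\bar\zeta w)(w-\zeta)}\,a(\zeta)\,dA(\zeta),\\
 J(w,\zeta)&=\exp\int_{|\lambda|\ge|\zeta|}\Big(\frac{1+\bar\lambda\zeta}{1-\bar\lambda\zeta}-\frac{1+\bar\lambda w}{1-\bar\lambda w}\Big)|a(\lambda)|\,dA(\lambda).
\end{align*}
Put $k_w(\lambda)=(1-|\lambda|^2)|1-\bar\lambda w|^{-2}$. The Carleson condition gives $|J|\le C\exp(-\int_{|\lambda|\ge|\zeta|}k_w|a|\,dA)$, and hence $\int k_w|J||a|\,dA\le C$. This bounds the part of the integral where $2|w-\zeta|\ge|1-\bar\zeta w|$. The pointwise bound on $a$ takes care of the rest.
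\end{proof}

\section{Proof of Theorem \ref{th:smooth}}

For approximation and interpolation we may assume that $S$ is connected. By Nagano's theorem \cite{Nagano}, $X$ is partitioned into connected injectively immersed submanifolds whose tangent spaces are spanned by the sections of $\xi$ and their brackets. These leaves are complex, since those spans are complex subspaces. Uniqueness for the local equations \eqref{eq:ODE} shows that $f$ is a map of class $\Ascr^r$ into one leaf. Replacing $X$ by that leaf, we may assume that $\xi$ is bracket generating. We then make the reduction of Subsect.\ \ref{ss:controls}.

The control $u_0=f^*\theta$ is of class $\Ascr^{r-1}(S)$. By Mergelyan's theorem for functions on admissible sets \cite[Theorem 16]{FFW}, there are controls $u_\nu$, holomorphic near $S$, that converge to $u_0$ in $\Cscr^{r-1}(S)$. Adding small holomorphic forms, we can make $u_\nu-u_0$ vanish to order $m$ on $A\cap\mathring S$. Put $A$ among the vertices of $\Gamma$, and take $v_s$ from Lemma \ref{lem:spray}, vanishing to order $m$ on $A$.

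Since $P(u_\nu+v_s)\to P(u_0+v_s)$ uniformly near $s=0$, Lemma \ref{lem:degree} gives $s_\nu\to0$ with $P(u_\nu+v_{s_\nu})=0$. By (P), the corresponding solutions $g_\nu$ are holomorphic near $S$, agree with $f$ on $A$, and converge uniformly to $f$. Differentiating \eqref{eq:ODE} up to $r-1$ times shows that they converge in $\Cscr^r(S)$. The equation also shows that they have the $m$-jet of $f$ on $A\cap\mathring S$.

The claim about embeddings follows by applying the next proposition on a neighbourhood of $S$.

\begin{proposition}\label{prop:embed}
Let $\xi$ be bracket generating and $n=\dim X\ge3$. Let $g$ be a holomorphic horizontal map near a compact smoothly bounded domain $S$, possibly disconnected. Let $A_0\subset A\subset \mathring S$ be finite sets such that $g|_A$ is injective and $dg\ne0$ on $A_0$. Then $g$ is a uniform limit on $S$ of holomorphic horizontal embeddings that agree with $g$ on $A$ and have its $m$-jet on $A_0$.
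\end{proposition}

\begin{proof}
Work with the graph $G=(\mathrm{id},g)$ in the Stein manifold $Y$ of Subsect.\ \ref{ss:controls}, and let $u_0$ be its control. Consider polynomial families of controls $u_0+v_s$, $s\in\C^N$, with $v_s$ vanishing to order $m$ on $A_0$.

Let $B$ be a finite set meeting every component of $S$. Denote by $Z_B$ the germ at $0$ of the set of those $s$ for which \eqref{eq:ODE} has a solution $G_s$ near $G$ with $G_s=G$ on $B$. Write $g_s$ for the $X$-component of $G_s$. A graph with vertex set $B$ shows that $Z_B$ is defined by $c(B)$ holomorphic equations, where $c(B)$ grows by $n+1$ with each point added to $B$. For the family of Lemma \ref{lem:spray} we have $N=c(B)$ and $Z_B=\{0\}$. A lower bound on the codimension of such an analytic set persists when further families, with independent parameters, are added to $v_s$.

We first remove branch points. Enlarge $A$ temporarily so that it meets every component. Let $dg(p)=0$, so $p\notin A_0$, and put $B=A\cup\{p\}$. Take the family of Lemma \ref{lem:spray} for $B$, with controls vanishing at $p$. Since $\operatorname{rank}\xi\ge2$, we can add $s'v'+s''v''$, where the values $v'(p),v''(p)$ determine independent vectors in $\xi_{g(p)}$. In this family of dimension $c(B)+2$, the conditions $s\in Z_B$ and $dg_s(p)=0$ force $s=0$. Hence $\{s\in Z_A:dg_s(p)=0\}$ has codimension at least $c(A)+2$. It follows that
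\[
 \mathcal B=\{(s,p'):s\in Z_A,\ dg_s(p')=0\}
\]
has dimension at most $N-c(A)-1$ near $(0,p)$. By compactness, a sum of finitely many families gives this bound near all of $\{0\}\times S$. Since $\dim Z_A\ge N-c(A)$, there are arbitrarily small $s\in Z_A$ outside the projection of $\mathcal B$. For these, $g_s$ is an immersion.

Now assume that $g$ is an immersion, and enlarge the original set $A$ so that it meets every component and $g|_A$ remains injective. The pairs $p\neq q$ with $g(p)=g(q)$ form a compact set, and double points of nearby maps lie near it. For such a pair, $p$ and $q$ are not both in $A$. Put $B=A\cup\{p,q\}$. The set $Z_B$ is cut out of $\{s\in Z_A:g_s(p)=g_s(q)\}$ by $c(B)-c(A)-n$ equations. So the latter set has codimension at least $c(A)+n$ for the family of Lemma \ref{lem:spray}. Letting the pair vary adds at most two dimensions. Since $n>2$, we conclude as before.
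\end{proof}

\section{Neighbourhoods of a set with finitely many holes}\label{sec:nbd}

Let $K$ be as in Theorem \ref{th:main}. Only a neighbourhood of $K$ matters, so we may assume that $M$ is the complement of a point in a compact Riemann surface $\widehat M$ and that $\widehat M\setminus K$ has finitely many components.

\subsection{Approximation on the boundary}

\begin{lemma}\label{lem:boundary}
Let $\xi$ be bracket generating. Let $E\subset M$ be a compact set on which every continuous function is a uniform limit of functions holomorphic near $E$. Then every continuous map $f:E\to X$ is a uniform limit of horizontal maps holomorphic near $E$, with interpolation on a given finite set $A\subset E$. This applies to $E=bK$.
\end{lemma}

\begin{proof}
Extend $f$ continuously to a neighbourhood of $E$. Take a fine triangulation with $A$ among its vertices, and let $\Gamma$ be the union of the edges of the triangles meeting $E$. Since $E$ has no interior, radial projection from a point outside $E$ in each triangle gives a continuous map $\pi:E\to\Gamma$ that is close to the identity and fixes $A$.

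Adding small discs about the vertices turns $\Gamma$ into an admissible set $S$. The Chow--Rashevskii theorem \cite[Chapter 2]{Montgomery} says that any two points of a connected open subset of $X$ are joined in it by a horizontal path. Hence there is a smooth horizontal map $S\to X$, close to $f$, which equals $f(v)$ on the disc about each vertex $v$. Theorem \ref{th:smooth} approximates it by a horizontal map $g$, holomorphic near $S$, with the same values at the vertices.

Approximate $z\circ\pi$ by a function holomorphic near $E$, with interpolation on $A$, and lift it by the local inverses of $z$. This gives a holomorphic map $\tilde\pi$ into $M$ that is as close to $\pi$ as we wish and fixes $A$. Then $g\circ\tilde\pi$ is the required map.

Every small disc $\Delta(p,r)$ with $p\in bK$ contains a continuum in $M\setminus K$ of diameter at least $r/2$, hence of analytic capacity at least $r/8$. By Vitushkin's criterion \cite[Sect.\ VIII.5]{Gamelin}, the hypothesis holds locally on $bK$. Bishop's localization theorem \cite{Bishop} gives it on all of $bK$.
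\end{proof}

\subsection{Uniform estimates}
Exhaust each component of $\widehat M\setminus K$ by connected smoothly bounded compact domains, and let $U_\nu$ be the complement of the union of the $\nu$-th domains. The sets $U_\nu$ decrease to $K$, and we may assume that $U_1\Subset M$. There is $\rho_0>0$ such that no disc $\Delta$ of radius $\rho_0$ centred in $\overline U_1$ contains a component of $\widehat M\setminus U_\nu$. All components of $U_\nu\cap\Delta$ are then simply connected. Put $d_\nu=\dist(\cdot,bU_\nu)$.

\begin{lemma}\label{lem:uniform}
The following hold with a constant $C$ independent of $\nu$.
\begin{enumerate}[\rm(a)]
\item Every holomorphic map $\psi:\D\to U_\nu$ satisfies $|\psi'(0)|\le Cd_\nu(\psi(0))$.
\item If $\beta$ is a $(0,1)$-form on $U_\nu$ with $\|\beta\|_{L^2}\le1$ and $d_\nu|\beta|\le1$, then $\dibar e=\beta$ has a continuous solution with $|e|\le C$.
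\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $z\circ\psi$ is uniformly bounded, $\psi$ maps a disc of fixed radius into a component of $U_\nu\cap\Delta(\psi(0),\rho_0)$. Apply the Schwarz lemma and Koebe's theorem.

(b) Cover $\overline U_1$ by finitely many discs $\Delta_i$ of radius $\rho_0$, with a partition of unity $\rho_i$. Pull $\beta$ back to $\D$ by the Riemann map of each component of $U_\nu\cap\Delta_i$. The $L^2$ norm is conformally invariant and bounds the Carleson norm by the Cauchy--Schwarz inequality. Koebe's theorem gives the pointwise hypothesis of Lemma \ref{lem:Jones}. We obtain uniformly bounded solutions $e_i$ on $U_\nu\cap\Delta_i$. From $\sum\rho_ie_i$ subtract a Cauchy operator applied to the bounded form $\sum e_i\dibar\rho_i$, extended by zero outside $U_\nu$.
\end{proof}

\subsection{Collars}\label{ss:collars}
Let $\Omega$ be a union of finitely many components of $\mathring K$. The complement in $\widehat M$ of each of them has finitely many components, none of which is a point. So $\Omega$ is conformally the interior of a compact bordered Riemann surface $R$, possibly disconnected. The identification need not extend continuously to the boundary.

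For small $t_0>0$, the boundary curves of $R$ have disjoint \emph{collars} with coordinates
\[
 w=t+\I\tau\in\C/2\pi\I\Z,\qquad 0\le t\le t_0,
\]
where $t=0$ on $bR$. Extending them to $t>-t_0$ gives an open surface $\widetilde R\supset R$. Let $D\Subset\Omega$ be the closure of the complement of the collars in $R$, and put $t=t_0$ on $D$. For $t>0$ let $Z(w)\in\Omega$ be the point with coordinate $w$. Since $\Omega$ has finite area,
\begin{equation}\label{eq:Z}
 t|Z'(w)|\to0\quad\text{and}\quad\dist(Z(w),bK)\to0\quad\text{uniformly as } t\to0.
\end{equation}

\begin{lemma}\label{lem:slit}
There is an integer $n_0$ with the following property. For large $\nu$ there is a conformal embedding $Z_\nu$, into $U_\nu\setminus\mathring D$, of the cylinders $\{0<t\le t_\nu\}$ slit along at most $n_0$ segments $\{\tau=\mathrm{const}\}$ issuing from $\{t=0\}$. It maps $\{t=t_\nu\}$ onto $bD$, and extends smoothly to $\{t=0\}$ off the slits, with values in $bU_\nu$. As $\nu\to\infty$, the lengths of the slits tend to $0$, $t_\nu\to t_0$ on each cylinder, and $Z_\nu\to Z$ locally uniformly. Moreover, $w_\nu=Z_\nu^{-1}$ satisfies
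\begin{equation}\label{eq:Harnack}
 d_\nu\,|dw_\nu|\le C\operatorname{Re}w_\nu\quad\text{where }\operatorname{Re}w_\nu\le t_0/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_\nu$ be harmonic on $U_\nu\setminus D$, equal to $t_0$ on $bD$ and to $0$ on $bU_\nu$. The distance from points of $bK$ to $bU_\nu$ tends uniformly to zero, and the components of $\widehat M\setminus U_\nu$ have diameters bounded below. Beurling's projection theorem \cite[Sect.\ III.9]{GM} therefore gives $\max_{bK}h_\nu\to0$. By the maximum principle, $h_\nu\to t$ uniformly on $\Omega\setminus D$ and $h_\nu\to0$ uniformly on $U_\nu\setminus\Omega$. By reflection, the convergence holds with all derivatives up to $bD$.

Consider the components of $U_\nu\setminus D$ adjacent to $D$. On them $h_\nu$ is nonconstant and has no critical points on the boundary. So the number of its critical points there, counted with multiplicity, is minus their total Euler characteristic. This is bounded independently of $\nu$, because the number of components of $\widehat M\setminus U_\nu$ is fixed. The critical values tend to zero, since $t$ has no critical points on the collars.

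Follow the gradient lines of $h_\nu$ down from a component of $bD$ until they reach $bU_\nu$ or a critical point. A critical point of multiplicity $k$ stops at most $k+1$ lines. The function $h_\nu+\I h_\nu^*$ maps the union of the lines conformally onto a cylinder with one slit for each stopped line. Multiply it by the positive constant that makes its period $2\pi\I$; this constant tends to $1$. With a suitable additive constant we obtain $w_\nu$. Finally, \eqref{eq:Harnack} is Harnack's gradient estimate for $h_\nu$.
\end{proof}

\section{Grafting}\label{sec:graft}

Let $f$ be as in Theorem \ref{th:main}, with $X$ as in Subsect.\ \ref{ss:controls}. Extend $f$ continuously to a neighbourhood of $K$ and fix a small $\epsilon>0$. The constants in $O(\epsilon)$ depend only on $X$ and $f(K)$. Interpolation is postponed to the end of Section \ref{sec:proof}.

\subsection{The pieces}\label{ss:pieces}
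Lemma \ref{lem:boundary} gives a holomorphic horizontal map $f_0$ on an open set $W\supset bK$ with $|f_0-f|<\epsilon$. Let $\Omega$ be the union of the finitely many components of $\mathring K$ that meet the compact set $K\setminus W$. If there are none, then $f_0$ is the desired approximation. Otherwise we use the notation of Subsect.\ \ref{ss:collars}, with collars so narrow that $K\setminus\mathring D\subset W$.

Let $u_0=f^*\theta$ on $\Omega$. Choose a graph for $D$ as in Subsect.\ \ref{ss:period}, with period map $P_0$. Lemma \ref{lem:spray} gives a corresponding family $v_{s_0}$ of holomorphic controls on $\widetilde R$.

Choose a compact smoothly bounded neighbourhood $H\subset W$ of $K\setminus\mathring D$. Take it so small that each $p\in bK$ is joined to $bH$ by an arc in $H$ on which $|f-f(p)|<\epsilon$. Fix $r_0>0$ such that, for every $p\in bK$, the disc $\Delta(p,r_0)$ lies in $H$ and $|f-f(p)|<\epsilon$ on it.

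To each tuple $(b_1,\dots,b_j)\in(bK)^j$, $0\le j\le n_0$, we associate a \emph{graft} as follows. Attach short disjoint arcs $E_1,\dots,E_j$ to $H$ from the outside, with $E_i$ starting near the end of the arc from $b_i$ to $bH$. Let $E_i$ end at a point $a_i$, with a straight piece in the direction of the positive real $z$-axis. The set $S=H\cup\bigcup E_i$ is admissible. By the Chow--Rashevskii theorem, $f_0|_H$ extends to a smooth horizontal map on $S$ that takes $a_i$ to $f(b_i)$ and stays within $O(\epsilon)$ of $f(b_i)$ on $E_i$. Theorem \ref{th:smooth} approximates it by a holomorphic horizontal map $f_S$ with
\[
 f_S(a_i)=f(b_i),\qquad |f_S-f|<2\epsilon\ \text{ on }H.
\]

Choose a graph for $S$ that has the $E_i$ as edges ending at $a_i$. Lemma \ref{lem:spray} gives controls $u_{S,s}=f_S^*\theta+v^S_s$, holomorphic near the closure of a neighbourhood $H'\Subset M$ of $S$. Let $P_S(s)$ be their periods. Fix a closed ball $\B_S$ in which $P_S$ vanishes only at $0$, so small that (P) applies to these controls with error less than $\epsilon$. Put $c_S=\min_{b\B_S}|P_S|$. For a large constant $c>0$, the coordinates $y_i=c(z-z(a_i))$ define disjoint discs $\{|y_i|<3\}\subset H'$ which meet $S$ only in $\{-3<y_i\le0\}\subset E_i$.

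The graft \emph{serves} the tuples $(b_i')$ in a neighbourhood of $(b_i)$, chosen so small that
\begin{equation}\label{eq:serve}
 b_i'\in\Delta(b_i,r_0),\qquad\sum_i|\psi_{a_i}(f(b_i'))|<c_S/2.
\end{equation}
By compactness, finitely many grafts serve all tuples of length at most $n_0$. We fix such a finite collection.

\subsection{The grafted curve}
Let $\delta$ be small, with $1/\delta$ an integer. From now on $C$ denotes constants that may depend on the choices made above, but not on $\delta$. The symbol $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in all remaining choices.

On each boundary curve of $R$ mark the points $w_k=2\pi\I\delta k$, and let the index $k$ run over the marked points of all the curves. Put
\[
 Q_k=\{0\le t\le2\delta,\ |\tau-2\pi\delta k|\le2\pi\delta\}\subset R.
\]
By \eqref{eq:Z} there are points $p_k\in bK$ and a positive number $\varrho=o(1)$ such that
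\begin{equation}\label{eq:pk}
 Z\bigl(Q_k\cap\{t=2\delta\}\bigr)\subset\Delta(p_k,\varrho/2).
\end{equation}

\begin{proposition}\label{prop:graft}
Let $\delta$ be small and let $J$ be a set of at most $n_0$ indices. Take a copy $H_J$ of $H$, put $H_k=H_J$ for $k\in J$, and take a separate copy $H_k$ of $H$ for each $k\notin J$. There are a Riemann surface $\Sigma$ containing $R$ and these copies as disjoint subsets, paths $\lambda_k:[0,1]\to\Sigma$ from $w_k\in R$ to $p_k\in H_k$, a holomorphic $1$-form $\omega$ on $\Sigma$, and a holomorphic horizontal map $g$ near $\Lambda=R\cup H_J\cup\bigcup_k(H_k\cup\lambda_k)$, such that the following hold with $C$ independent of $\delta$ and $J$.
\begin{enumerate}[\rm(i)]
\item $|g-f|=O(\epsilon)$ on $\{t\ge2\delta\}\subset R$ and on each copy of $H$, and $|g-f(p_k)|=O(\epsilon)$ on $Q_k\cup\lambda_k$.
\item $|\omega|\le C|dw|/\delta$ on the collars, $|\omega|\le C|dz|$ on the copies of $H$, and $|\lambda_k^*\omega|\le C$.
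\item At each $x\in\Lambda$, the primitive $\phi_x$ of $\omega$ vanishing at $x$ is a chart onto the disc of radius $1/C$. The germ of $g$ at $x$ extends to a map $g_x$ on this chart with $|dg_x|\le C|\omega|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We measure forms on $\widetilde R$ in a fixed metric that equals $|dw|$ on the collars. Put
\[
 R_\delta=\{t>-4\delta\}\subset\widetilde R,\qquad\varphi=\exp\bigl(-\min(t,t_0/2)/\delta\bigr).
\]

\emph{Step 1: solutions of $\dibar$ that decay towards the interior.} There is a linear operator $\Tcal$ taking smooth $(1,1)$-forms $\beta$ supported in $\{|t|\le3\delta\}$ to $(1,0)$-forms on $R_\delta$, with
\begin{equation}\label{eq:T}
 \dibar\,\Tcal\beta=\beta,\qquad|\Tcal\beta|\le C\delta\varphi\sup|\beta|.
\end{equation}
To construct it, convolve the coefficient of $\beta$ on each cylinder with the kernel
\[
 \frac{\delta\,e^{-\zeta/\delta}\,(1-e^{-\zeta/\delta})}{\pi(1-e^{-\zeta})^2}.
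\]
This kernel has period $2\pi\I$ and principal part $1/(\pi\zeta)$. For $-7\delta\le\operatorname{Re}\zeta\le2t_0$ and $|\operatorname{Im}\zeta|\le\pi$, its modulus is at most $Ce^{-\operatorname{Re}\zeta/\delta}\min(|\zeta|^{-1},\delta|\zeta|^{-2})$. The minimum has integral at most $C\delta$ over any strip of width $6\delta$. So the convolution is bounded by $C\delta e^{-t/\delta}\sup|\beta|$. Cut it off in $t_0/2\le t\le3t_0/4$ and remove the resulting error by a Cauchy operator on $\widetilde R$. This gives \eqref{eq:T}.

\smallskip
\emph{Step 2: extending the control across $bR$.} By Cauchy's estimates, $t|u_0|\le C$ on the collars. By \eqref{eq:Z} and the uniform continuity of $f$, we also have $t|u_0|\to0$ as $t\to0$. Let $\eta$ be a cutoff function of $t/\delta$ which is $0$ for $t\le\delta$ and $1$ for $t\ge2\delta$. The control
\[
 u_R=\eta u_0-\Tcal(\dibar\eta\wedge u_0)+v_{s_0}
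\]
is holomorphic on $R_\delta$, and
\begin{equation}\label{eq:uR}
 |u_R-\eta u_0|\le o(1)\varphi/\delta+C|s_0|,\qquad|\eta u_0|=o(1)/\delta\ \text{ for }t\le2\delta.
\end{equation}
We restrict to $|s_0|\le\delta^L$, with $L\ge1$ to be chosen in Step 4.

\smallskip
\emph{Step 3: plumbing.} Take a nowhere vanishing holomorphic $1$-form $\omega_R$ on $\widetilde R$, and put $\zeta_k=w_k-2\delta$ and $x_k=\delta^{-1}\int_{\zeta_k}\omega_R$. After multiplying $\omega_R$ by a large constant, $\{|x_k|<3\}$ is a coordinate disc inside $\{|w-\zeta_k|<\delta\}$.

Take one copy of a graft serving $(p_k)_{k\in J}$ and, for each $k\notin J$, a separate copy of a graft serving $(p_k)$. Each index $k$ then corresponds to an endpoint $a_i$ in one of these copies; denote its coordinate by $y_k$. Let $\mu>0$ be small. From $R_\delta$ and the copies of the sets $H'$ remove the discs $|x_k|\le\mu$ and $|y_k|\le\mu$. Identify the annuli $\mu<|x_k|<1$ and $\mu<|y_k|<1$, the \emph{necks}, by
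\[
 x_ky_k=-\mu.
\]
This defines $\Sigma$. Until $\mu$ is fixed, all constants are independent of it.

Suppose we are given holomorphic $1$-forms $u'$ on $R_\delta$ and $u''$ on the copies of $H'$, with $u'/dx_k$ and $u''/dy_k$ uniformly bounded on the unit discs. We claim that there is a holomorphic form $u$ on $\Sigma$, depending linearly on $(u',u'')$, such that
\begin{equation}\label{eq:plumb}
\begin{aligned}
 &|u-u'|\le C\mu\varphi/\delta&&\text{on }R_\delta\setminus\textstyle\bigcup\{|x_k|<1\},\\
 &|u-u''|\le C\mu&&\text{on the copies of }H'\setminus\textstyle\bigcup\{|y_k|<1\},\\
 &u=\bigl(\tfrac{u'}{dx_k}+O(\mu)\bigr)dx_k+\bigl(\tfrac{u''}{dy_k}+O(\mu)\bigr)dy_k&&\text{on the necks.}
\end{aligned}
\end{equation}

Let $\alpha_k$ and $\beta_k$ be unknown bounded holomorphic forms on $|x_k|<1$ and $|y_k|<1$, respectively. Let $\|\alpha\|$ and $\|\beta\|$ be the suprema of their coefficients over all $k$. Through $y_k=-\mu/x_k$, the form $\beta_k$ lives on $|x_k|>\mu$, where $|\beta_k|\le\mu\|\beta\||dx_k|/|x_k|^2$. Choose a cutoff $\sigma$ equal to $1$ on the unit disc and supported in the disc of radius $2$. Put
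\[
 e'=\Tcal\Big(\sum_k\dibar\sigma(x_k)\wedge\beta_k\Big).
\]
By \eqref{eq:T}, $|e'|\le C\mu\|\beta\|\varphi/\delta$, and $e'$ is holomorphic on the discs $|x_k|<1$. Define $e''$ on each copy of $H'$ in the same way from the $\alpha_k$, using a Cauchy operator; then $|e''|\le C\mu\|\alpha\|$.

For small $\mu$, the linear system
\[
 \alpha_k=(u'-e')\big|_{|x_k|<1},\qquad\beta_k=(u''-e'')\big|_{|y_k|<1}
\]
has a unique solution by the contraction principle, and $\|\alpha\|+\|\beta\|\le C$. The holomorphic forms $u'-e'+\sum\sigma(x_k)\beta_k$ and $u''-e''+\sum\sigma(y_k)\alpha_k$ both equal $\alpha_k+\beta_k$ on the $k$-th neck. Together they define $u$, and \eqref{eq:plumb} follows.

Apply this to $u'=\omega_R/\delta$ and $u''=c\,dz$, and call the result $\omega$. Off the necks, $|\omega|$ is comparable to $|u'|$ or $|u''|$ when $\mu$ is small. On the real segment $\mu\le x_k\le1$ we have $dy_k=\mu x_k^{-2}dx_k$, so $\operatorname{Re}(\omega/dx_k)\ge1/2$ there.

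The path $\lambda_k$ runs from $w_k$ towards $\zeta_k$ until it meets $|x_k|=1$, then along this circle to $x_k=1$, and along the real segment through the neck. It continues along $E_i$ to $H_k$, then to $b_i$ by the arc chosen in Subsect.\ \ref{ss:pieces}, and by a segment to $p_k$. Let $o_k$ be its point $x_k=\sqrt\mu$, $y_k=-\sqrt\mu$.

\smallskip
\emph{Step 4: solving the equation.} Number the copies of the grafts by $j\ge1$, and give each its own parameter $s_j\in\B_{S_j}$. Step 3, applied to $u_R$ and the controls $u_{S_j,s_j}$, gives a control $u$ on $\Sigma$ depending holomorphically on $s=(s_0,s_1,\dots)$. By \eqref{eq:uR} and \eqref{eq:plumb},
\begin{equation}\label{eq:core}
 |u-u_0-v_{s_0}|\le C\delta^{-1}e^{-t_0/2\delta}\quad\text{on }D.
\end{equation}

Starting with the value of $f$ at a vertex in $D$, solve \eqref{eq:ODE} along a path of bounded length to $bD$, and then down a segment $\tau=\mathrm{const}$. Since $|u_0|\le C/t$, the exponential factor in \eqref{eq:Gronwall} between the levels $t'>t$ is at most $(t'/t)^{C_1}$ for a constant $C_1$. Take $L=C_1+1$. For $t\ge2\delta$ the solution satisfies
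\begin{equation}\label{eq:collar}
 |g-f|\le C\delta^{L-C_1}+(C\mu+o(1))\int_{2\delta}^{t_0}\Big(\frac{t'}\delta\Big)^{C_1}\varphi(t')\,\frac{dt'}\delta\le C\mu+o(1).
\end{equation}
The integral of $|u|$ over the rest of the segment, and over $\lambda_k$ up to $o_k$, is at most $C\sqrt\mu+o(1)$, again by \eqref{eq:uR} and \eqref{eq:plumb}. Fix one such path to each $o_k$, and let $g_k(s)$ be the value obtained there. By \eqref{eq:pk},
\begin{equation}\label{eq:gk}
 |g_k(s)-f(p_k)|\le C\sqrt\mu+o(1).
\end{equation}

Put $\widetilde P_0(s)=P_0(u)$. Define $\widetilde P_j(s)$ like the period map of the $j$-th graft, with the control $u$, except on the edges $E_i$. On such an edge we stop at the corresponding point $o_k$, read the value in the chart $\psi_{a_i}$, and subtract $\psi_{a_i}(g_k(s))$. Along the truncated edges the integral of $|u-u_{S_j,s_j}|$ is at most $C\sqrt\mu$, and the omitted pieces have length at most $C\sqrt\mu$. Hence \eqref{eq:serve} and \eqref{eq:gk} give
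\[
 |\widetilde P_j(s)-P_{S_j}(s_j)|\le c_{S_j}/2+C\sqrt\mu+o(1).
\]
Only finitely many different grafts occur. We can therefore fix $\mu$ so that, for all small $\delta$, this is less than $c_{S_j}$ for every $j$, and all the errors $C\sqrt\mu+o(1)$ above are less than $\epsilon$.

On $|s_0|=\delta^L$, Lemma \ref{lem:degree} bounds $|P_0(u_0+v_{s_0})|$ below by a constant times a power of $\delta$. By \eqref{eq:core}, $\widetilde P_0(s)-P_0(u_0+v_{s_0})$ is exponentially small. So Lemma \ref{lem:degree} gives a parameter $s$ at which $\widetilde P_0$ and all $\widetilde P_j$ vanish.

For this $s$, property (P) gives single-valued solutions on $D$ and on each copy of $H$. The first continues along the collars to $R$. The solutions then continue along the paths $\lambda_k$ and match at the points $o_k$. This defines $g$ on $\Lambda$, and hence near $\Lambda$.

Property (i) follows from \eqref{eq:collar}, \eqref{eq:gk} and the corresponding properties of the maps $f_S$. Now that $\mu$ is fixed, the points of $\Lambda$ have coordinate discs of a fixed radius, measured in $|\omega_R|/\delta$ on $R_\delta$ and in $|dz|$ on the grafts. On these discs the coefficients of $u$ and $\omega$ are uniformly bounded, and that of $\omega$ is bounded away from zero at the centre. This gives (ii), after a suitable parametrisation of the $\lambda_k$. Local existence for \eqref{eq:ODE} then gives (iii).
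\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We keep the notation of Section \ref{sec:graft}. We shall construct a map $q:U_\nu\to\Lambda$ with $g\circ q$ close to $f$, and correct it to a holomorphic map. The number $\delta$ is chosen small first, and then $\nu$ is chosen large depending on $\delta$. The constants $C$ and the terms $o(1)$ are uniform in such $\nu$.

In particular, we assume that $U_\nu\setminus\mathring D\subset H$, that $d_\nu\le\varrho$ on $bK$, that the slits in Lemma \ref{lem:slit} are shorter than $\delta^2/4$, and that $Z_\nu$ maps $Q_k\cap\{t=2\delta\}$ into $\Delta(p_k,\varrho)$. Let $\Fcal\subset\{t=0\}$ be the set of initial points of the slits, so $|\Fcal|\le n_0$.

\smallskip
\emph{Step 1: cutoff functions of small energy.} Write $[x]=\min(1,\max(0,x))$, and define on $Q_k$
\[
 \chi_k(w)=\max\left\{\left[\frac{\log(\delta/\dist(w,\Fcal))}{\log(1/\delta)}\right],\ \left[\frac{\log(\dist(Z_\nu(w),p_k)/\varrho)}{\log(r_0/\varrho)}\right]\right\}.
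\]
The first entry is $1$ where $\dist(w,\Fcal)\le\delta^2$, so $\chi_k$ is well defined and Lipschitz across the slits. It vanishes on the side $t=2\delta$. Where $\chi_k<1$ we have $Z_\nu(w)\in\Delta(p_k,r_0)$. We claim that
\begin{equation}\label{eq:chi}
 \|d\chi_k\|_{L^2(Q_k)}+\sup_{Q_k}t|d\chi_k|=o(1).
\end{equation}

The first entry has Dirichlet integral at most $2\pi n_0/\log(1/\delta)$ and gradient at most $1/(t\log(1/\delta))$. Since $Z_\nu$ is injective and conformal, the second has Dirichlet integral at most $2\pi/\log(r_0/\varrho)$. If $\dist(w,\Fcal)\ge\delta^2$, the disc of radius $t/2$ about $w$ misses the slits, so Lemma \ref{lem:uniform}(a) gives $t|Z_\nu'|\le Cd_\nu(Z_\nu)$. Where $\dist(Z_\nu,p_k)\ge\varrho$, this is at most $2C\dist(Z_\nu,p_k)$. So the gradient of the second entry is at most $C/(t\log(r_0/\varrho))$ at these points, and \eqref{eq:chi} follows.

By \eqref{eq:chi}, the Cauchy--Schwarz inequality and Fubini's theorem, between any two consecutive marked points $w_k,w_{k+1}$ there is a segment $\{0\le t\le2\delta,\ \tau=\mathrm{const}\}$ on which $|d\chi_k|+|d\chi_{k+1}|$ has integral $o(1)$. Both functions are then less than $1/5$ on this segment. The segments divide $\{0\le t\le2\delta\}$ into rectangles $Q_k'$ with $w_k\in Q_k'\subset Q_k$.

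Each half-disc of radius $\delta^2$ about a point of $\Fcal$ misses the segments, and hence lies in one rectangle. Let $J$ be the set of indices of these rectangles. Then $|J|\le n_0$, and we apply Proposition \ref{prop:graft} with this $J$.

\smallskip
\emph{Step 2: the map $q$.} The set $D\cup Z_\nu(\{t\ge2\delta\})$ is compact in $\Omega\subset R$. On it let $q$ be the identity where $t\ge3t_0/4$, let $q=w_\nu$ where $t\le t_0/2$, and interpolate linearly between $w$ and $w_\nu$ by a fixed cutoff in between. This part of $q$ tends to the identity in $\Cscr^1$ as $\nu\to\infty$.

For $w\in Q_k'$ off the slits, put $p=Z_\nu(w)$ and $\chi=\chi_k(w)$, and define
\[
 q(p)=\begin{cases}
 w\in R,&\chi\le1/4,\\
 w+(4\chi-1)(w_k-w)\in R,&1/4\le\chi\le1/2,\\
 \lambda_k(4\chi-2),&1/2\le\chi\le3/4,\\
 p_k+(4\chi-3)(p-p_k)\in H_k,&3/4\le\chi<1,\\
 p\in H_k,&\chi=1.
 \end{cases}
\]
The fourth line makes sense because there $p\in\Delta(p_k,r_0)\subset H$. At all remaining points of $U_\nu$ put $q(p)=p\in H_J$.

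These definitions fit together. Near the dividing segments and near $t=2\delta$ we have $q=w_\nu$. The set $D\cup Z_\nu(\{\dist(w,\Fcal)\ge\delta^2\})$ is closed in $U_\nu$, and on the closure of its complement $q$ is the inclusion into $H_J$. Thus $q$ is locally Lipschitz. Proposition \ref{prop:graft}(i) and the choice of $r_0$ give
\begin{equation}\label{eq:close}
 |g\circ q-f|=O(\epsilon)\quad\text{on }U_\nu.
\end{equation}

\smallskip
\emph{Step 3: the $\dibar$-equation.} Write the $(0,1)$-part of $q^*\omega$ as $\alpha_0+\alpha_1$. Here $\alpha_0$ comes from the interpolation in $t_0/2\le t\le3t_0/4$, and $\alpha_1$ comes from the rectangles. For fixed $\delta$, the form $\alpha_0$ tends uniformly to zero as $\nu\to\infty$, so we may assume that $|\alpha_0|=o(1)$.

In the formula for $q$, only $\chi$ fails to be holomorphic. Since $|w-w_k|\le C\delta$ on $Q_k$, Proposition \ref{prop:graft}(ii) gives, in the coordinate $w$,
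\[
 |\alpha_1|\le C|d\chi_k|\quad\text{almost everywhere on }Q_k'.
\]
By \eqref{eq:chi} we have $t|\alpha_1|=o(1)$. Moreover, the integral of $|\alpha_1|$ over a half-disc of radius $r$ centred on $\{t=0\}$ is at most $o(1)r$. For $r\le\delta$ this is the Cauchy--Schwarz inequality, and for $r>\delta$ we sum over at most $Cr/\delta$ rectangles. Lemma \ref{lem:Jones}, applied in the coordinate $e^{-w}$, gives a function $e_1$ on the unslit cylinders with $\dibar e_1=\alpha_1$ and $|e_1|=o(1)$.

Choose a Lipschitz function $\sigma$ on the cylinders that equals $1$ where $t\le t_0/4$ and $\dist(w,\Fcal)\ge\delta^2$, and vanishes where $t\ge t_0/3$ or $\dist(w,\Fcal)\le\delta^2/2$. We can arrange that $\|d\sigma\|_{L^2}+\sup t|d\sigma|\le C$. Transfer $\sigma e_1$ to $U_\nu$ by $Z_\nu$ and extend it by zero. Then
\[
 \dibar(\sigma e_1)=\alpha_1+e_1\dibar\sigma.
\]
By \eqref{eq:Harnack}, the form $\beta=\alpha_0-e_1\dibar\sigma$ satisfies $\|\beta\|_{L^2}+\sup d_\nu|\beta|=o(1)$. Lemma \ref{lem:uniform}(b) gives $e_2$ with $\dibar e_2=\beta$ and $|e_2|=o(1)$. The continuous function $e=\sigma e_1+e_2$ on $U_\nu$ therefore satisfies
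\[
 \dibar e=(q^*\omega)^{0,1},\qquad|e|=o(1).
\]

\smallskip
\emph{Step 4: the approximating curve.} For small $\delta$, Proposition \ref{prop:graft}(iii) allows us to define
\[
 \tilde f(p)=g_{q(p)}\bigl(\phi_{q(p)}^{-1}(-e(p))\bigr),\qquad p\in U_\nu.
\]
Near a point $p_0$, with $x=q(p_0)$, this equals $g_x\circ\phi_x^{-1}\circ(\phi_x\circ q-e)$. The function $\phi_x\circ q-e$ is holomorphic, because $\dibar(\phi_x\circ q)=(q^*\omega)^{0,1}$. Hence $\tilde f$ is holomorphic and horizontal. Also $|\tilde f-g\circ q|\le C|e|=o(1)$. With \eqref{eq:close} this gives $|\tilde f-f|=O(\epsilon)$ on $K$, which proves the approximation statement.

\smallskip
\emph{Step 5: interpolation and embedding.} Let $A_0=A\cap\mathring K$ and $A_1=A\cap bK$. We modify the construction as follows.

Include in $\Omega$ the components that meet $A_0$, and arrange that $A_0\subset\mathring D$. Make $f_0$ and all the maps $f_S$ agree with $f$ on $A_1$. Put $A_0$ among the vertices of the graph in $D$, and $A_1$ among those of the graphs in the grafts. Choose $v_{s_0}$ vanishing to order $m$ on $A_0$. Arrange the same for $\Tcal\beta$ by subtracting a holomorphic form on $\widetilde R$ that depends linearly on its jets on $A_0$; the estimate \eqref{eq:T} persists. Then $g$ has the $m$-jet of $f$ on $A_0$, and $g=f$ on $A_1$ in every copy of $H$.

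Next, increase $n_0$ by $|A_1|$ before choosing the grafts. Whenever a point of $A_1$ has the form $Z_\nu(t+\I\tau)$, add $\I\tau$ to $\Fcal$. Such $t$ tend to zero as $\nu\to\infty$, so $q$ sends each point of $A_1$ to itself in $H_J$. On a fixed neighbourhood of $A_0$, the map $q$ is the identity and $e$ is holomorphic. By subtracting from $e$ a holomorphic function on $M$ of size $o(1)$ on $U_1$, we can make $e$ vanish on $A_1$, and to order $m+1$ on $A_0$. The resulting map $\tilde f$ satisfies the interpolation conditions.

Finally, project back to the original manifold $X$. Under the additional hypotheses of the theorem, Proposition \ref{prop:embed}, applied on a smoothly bounded neighbourhood of $K$, turns $\tilde f$ into an embedding. \qed

\end{document}
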